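\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}_n}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}

\title{On the optimal remainder terms in P\'olya and Makai type inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the optimal quantitative forms of P\'olya's inequalities for the torsional rigidity and the first Dirichlet eigenvalue of a convex set $\Omega\subset\R^n$, with remainder $\beta=P(\Omega)R_\Omega/|\Omega|-1$. The known exponents of $\beta$ were $3$ and $4$. We show that the sharp ones are $2$ and $1$, we find the best constants in every dimension, and we prove that equality holds only for balls. For $\beta\le (n-1)/5$ we also compute the exact infimum of the torsion functional at fixed $\beta$.
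\end{abstract}

\section{Introduction}

For $n\ge2$, let $\K$ be the class of non-empty, bounded, open, convex subsets of $\R^n$. The torsional rigidity and the first Dirichlet eigenvalue of $\Omega\in\K$ are
\[
T(\Omega)=\max_{v\in H^1_0(\Omega)}\int_\Omega\big(2v-|\nabla v|^2\big)\,dx,
\qquad
\lambda(\Omega)=\min_{v\in H^1_0(\Omega)\setminus\{0\}}\frac{\int_\Omega|\nabla v|^2\,dx}{\int_\Omega v^2\,dx}.
\]
We write $|\Omega|$, $P(\Omega)$, $R_\Omega$ for the measure, the perimeter and the inradius, and $\Lambda_n=\lambda(B_1)$ for the eigenvalue of the unit ball. Four classical scale invariant inequalities hold in $\K$:
\begin{align*}
&\textbf{(i)}\quad \F(\Omega):=\frac{T(\Omega)P^2(\Omega)}{|\Omega|^3}\ge\frac13,
&&\textbf{(ii)}\quad \E(\Omega):=\frac{\lambda(\Omega)|\Omega|^2}{P^2(\Omega)}\le\frac{\pi^2}{4},\\
&\textbf{(iii)}\quad \frac{T(\Omega)}{R_\Omega^2|\Omega|}\le\frac13,
&&\textbf{(iv)}\quad \lambda(\Omega)R_\Omega^2\ge\frac{\pi^2}{4}.
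\end{align*}
In the plane, \textbf{(i)} and \textbf{(ii)} are due to P\'olya \cite{Po}, \textbf{(iii)} to Makai \cite{Ma} and \textbf{(iv)} to Hersch \cite{He}. For higher dimensions see \cite{DG,PZ,Pr}. All four become equalities in the limit along flattening cylinders.

Amato, Gavitone and Sannipoli \cite{AGS} measured the four deficits by
\[
\beta(\Omega):=\frac{P(\Omega)R_\Omega}{|\Omega|}-1\in(0,n-1].
\]
Extending a planar result of \cite{AMPS}, they proved in \cite[Theorems 1.2 and 1.3]{AGS} that
\begin{align}
\frac{\beta(\Omega)^3}{2^3\,3^4\,n^3}&\le\F(\Omega)-\frac13\le\frac{n+1}{3}\,\beta(\Omega),\label{oldT}\\
\frac{\pi^2\beta(\Omega)^4}{2^5\,3^4\,n^3(2n-1)}&\le\frac{\pi^2}{4}-\E(\Omega)\le\frac{\pi^2}{2}\,\beta(\Omega).\label{oldE}
\end{align}
Their upper bounds have the sharp exponent, while the sharp exponents of the lower bounds were not determined. The exponents $3$ and $4$ appear again in the Robin versions of \cite{BMS}, and to our knowledge they have not been improved. The recent papers \cite{AGS2,PP} settle the opposite problem of maximizing $\F$.

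We find the optimal form of both lower bounds. We begin with the torsion.

\begin{theorem}\label{thm:T}
Let $\Omega\in\K$ and $\beta=\beta(\Omega)$. Then
\begin{equation}\label{newT}
\F(\Omega)-\frac13\ \ge\ \frac{\beta^2}{(n-1)(n+2)}\left(1-\frac{\beta}{3(n-1)}\right)\ \ge\ \frac{2\,\beta^2}{3(n-1)(n+2)}.
\end{equation}
The first and the last term are equal if and only if $\Omega$ is a ball. The exponent $2$ is sharp.
\end{theorem}

When $\beta$ is not too large, the best possible lower bound can be computed exactly.

\begin{theorem}\label{thm:exact}
For every $0<\beta\le\frac{n-1}{5}$,
\begin{equation}\label{exact}
\inf\big\{\F(\Omega):\Omega\in\K,\ \beta(\Omega)=\beta\big\}
=\frac13+\frac{\beta^2}{n^2-1}+\frac{2(n-2)\,\beta^3}{3(n-1)^2(n+1)(n+2)},
\end{equation}
and the infimum is not attained.
\end{theorem}

For the eigenvalue the remainder is linear.

\begin{theorem}\label{thm:E}
Let $\Omega\in\K$. Then
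\begin{equation}\label{newE}
\frac{\pi^2}{4}-\E(\Omega)\ \ge\ \frac{1}{n-1}\left(\frac{\pi^2}{4}-\frac{\Lambda_n}{n^2}\right)\beta(\Omega),
\end{equation}
with equality if and only if $\Omega$ is a ball. The constant is positive and the exponent $1$ is sharp. Moreover, in every dimension,
\begin{equation}\label{dimfree}
\frac{\pi^2}{4}-\E(\Omega)\ \ge\ \frac{5\pi^2}{48}\,\min\left\{\beta(\Omega),\frac37\right\}.
\end{equation}
\end{theorem}

\begin{remark} We comment on the statements and on the method.
\begin{itemize}
\item Since balls give equality, the constants in \eqref{newT} and \eqref{newE} are the best possible. In the plane the inequalities read $\F\ge\frac13+\frac16\beta^2$ and $\E\le\frac{\pi^2}{4}-\frac{\pi^2-\Lambda_2}{4}\beta$.
\item The proofs of \eqref{oldT} and \eqref{oldE} use P\'olya's test functions, which depend only on the distance to the boundary. For the torsion, such functions cannot give an exponent below $3$ (Remark \ref{rem:web}).
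\item We combine P\'olya's functions with the functions of the gauge used by P\'olya and Szeg\H{o} \cite{PS} (see also \cite{FK,BM}). The new ingredient is a superposition of the distance functions of the dilates $\kappa\Omega$, $0<\kappa\le1$, whose energy is controlled by a monotonicity in $\kappa$ (Lemma \ref{lem:test}).
\end{itemize}
\end{remark}

Two further results concern \textbf{(iii)} and \textbf{(iv)}. The first one was proved in \cite[Theorem 1.4]{AGS} with the constant $\frac{n+1}{3n(2n-1)}$, which equals ours for $n=2$ and is smaller for $n\ge3$. It follows quickly from a comparison found in \cite{AGS2,PP}.

\begin{prop}\label{prop:M}
Let $\Omega\in\K$. Then
\[
\frac13-\frac{T(\Omega)}{R_\Omega^2|\Omega|}\ \ge\ \frac{n+4}{3(n+1)(n+2)}\,\beta(\Omega),
\]
and the constant is optimal.
\end{prop}

The second one improves the exponent $1$ of \cite[Corollary 1.6]{AGS}.

\begin{prop}\label{prop:H}
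There is a constant $C(n)$ such that, for every $\Omega\in\K$,
\[
\lambda(\Omega)R_\Omega^2-\frac{\pi^2}{4}\le C(n)\,\beta(\Omega)^{4/3},
\]
and the exponent $4/3$ is sharp. In particular, $\frac{\pi^2}{4}-\E=\frac{\pi^2}{2}\beta+O(\beta^{4/3})$ as $\beta\to0$, uniformly in $\K$.
\end{prop}

Table \ref{tab} compares these results with those of \cite{AGS}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|l|}
\hline
Estimate & Exponent in \cite{AGS} & Sharp exponent & Best constant\\
\hline
deficit in \textbf{(i)}, from below & $3$ & $2$ & attained by balls\\
deficit in \textbf{(ii)}, from below & $4$ & $1$ & attained by balls\\
deficit in \textbf{(iii)}, from below & $1$ & $1$ & approached by flat cones\\
deficit in \textbf{(iv)}, from above & $1$ & $4/3$ & not determined\\
\hline
\end{tabular}
\caption{Estimates in terms of powers of $\beta$.}\label{tab}
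\end{table}

\noindent\textbf{Plan of the paper:} Section \ref{sec:pre} collects the tools from convex geometry. Section \ref{sec:main} proves the inequalities in Theorems \ref{thm:T}, \ref{thm:exact} and \ref{thm:E}, and Section \ref{sec:other} those in Propositions \ref{prop:M} and \ref{prop:H}. The examples showing sharpness are in Section \ref{sec:sharp}, and Section \ref{sec:open} lists open problems.

\section{Preliminary results}\label{sec:pre}

\subsection{Notations and normalization}

Let $B_r$ be the open ball of radius $r$ centered at the origin, and write $R=R_\Omega$, $\beta=\beta(\Omega)$, $t^+=\max\{t,0\}$. In Sections \ref{sec:pre}--\ref{sec:other} we translate and rescale $\Omega$ so that
\[
B_R\subset\Omega,\qquad P(\Omega)=|\Omega|,
\]
and we use the measure $dm=dx/|\Omega|$. Then
\begin{equation}\label{norm}
R=1+\beta,\qquad \E(\Omega)=\lambda(\Omega),\qquad \F(\Omega)=\max_{v\in H^1_0(\Omega)}\int_\Omega\big(2v-|\nabla v|^2\big)\,dm.
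\end{equation}
The support function $h$ of $\Omega$ satisfies $h\ge R$ on the unit sphere.

\subsection{The signed distance and the parallel sets}

The signed distance to $\partial\Omega$, positive inside, is
\[
\delta(x)=\min_{|\nu|=1}\big(h(\nu)-x\cdot\nu\big).
\]
It is concave and $1$-Lipschitz on $\R^n$, and $|\nabla\delta|=1$ a.e. For $t<R$ we set
\[
\Omega_t=\{\delta>t\},\qquad \mu(t)=\frac{|\Omega_t|}{|\Omega|},\qquad p(t)=\frac{P(\Omega_t)}{P(\Omega)}.
\]
Thus $\Omega_{-s}=\Omega+B_s$ for $s>0$. The function $p$ is nonincreasing and $\mu(0)=p(0)=1$. By the coarea formula,
\begin{equation}\label{coarea}
\int_{\Omega_t}f(\delta)\,dm=\int_t^Rf(\tau)p(\tau)\,d\tau,\qquad\text{and in particular}\quad \mu'=-p.
\end{equation}
Let $W_0,\dots,W_n$ be the quermassintegrals of $\Omega$, so that $W_0=|\Omega|$ and $nW_1=P(\Omega)$. We set
\[
k=\frac{W_2}{W_1},\qquad H=(n-1)k.
\]

\begin{lemma}\label{lem:par}
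We have $0<k\le1/n$, so that $0<H<1$. Moreover:
\begin{enumerate}
\item[(a)] $p(-\tau)=1+\sum_{i=1}^{n-1}\binom{n-1}{i}k_i\tau^i$ for $\tau\ge0$, where $k_1=k$ and $0\le k_i\le k^i$;
\item[(b)] $p(t)\le(1-kt)^{n-1}$ for $0\le t<R$;
\item[(c)] $p(t)\le1-H+H\mu(t)$ for all $t<R$;
\item[(d)] $H\le2\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Steiner's formula gives the expansion in (a) with $k_i=W_{i+1}/W_1$. The Aleksandrov--Fenchel inequalities $W_i^2\ge W_{i-1}W_{i+1}$ (see \cite[Chapter 7]{Sc}) give $k_i\le k^i$ and $k\le W_1/W_0=1/n$.

Since $\delta$ is concave, $(1-r)\Omega_{t_0}+r\Omega_{t_1}\subset\Omega_{(1-r)t_0+rt_1}$ for $0\le r\le 1$. By the Brunn--Minkowski inequality for the perimeter \cite[Theorem 7.4.5]{Sc}, $p^{1/(n-1)}$ is therefore concave on $(-\infty,R)$. Its left derivative at $0$ is $-k$, and (b) follows.

The function $\log p$ is also concave, with left derivative $-H$ at $0$. Hence $-p'\ge Hp$ a.e.\ in $(0,R)$ and $-p'\le Hp$ a.e.\ in $(-\infty,0)$. Integrating between $0$ and $t$ gives (c).

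Finally, (c) implies $1\ge\big(1+H(1-\mu)\big)p$ in $(0,R)$. Integrating over this interval gives $R\ge1+H/2$, which is (d).
\end{proof}

\subsection{The gauge function}

The gauge $\rho(x)=\inf\{r>0:x\in r\Omega\}$ satisfies $0<|\nabla\rho|\le1/R$ a.e., because $B_R\subset\Omega$. Since $\{\rho<r\}=r\Omega$, we have
\begin{equation}\label{gauge}
\int_\Omega f(\rho)\,dm=n\int_0^1f(r)r^{n-1}dr,\qquad
\int_\Omega f(\rho)|\nabla\rho|\,dm=\int_0^1f(r)r^{n-1}dr.
\end{equation}

\begin{lemma}\label{lem:ball}
If $\rho^2$ is of class $C^2$ near the origin and $|\nabla\rho|=1/R$ a.e.\ in $\Omega$, then $\Omega$ is a ball.
\end{lemma}

\begin{proof}
By homogeneity, $\rho^2(x)=Ax\cdot x$ with $A$ symmetric and positive definite. Evaluating $|\nabla\rho|$ at the eigenvectors shows that all the eigenvalues of $A$ equal $R^{-2}$.
\end{proof}

The next bound is due to P\'olya and Szeg\H{o} \cite{PS} in the plane, and to Freitas and Krej\v{c}i\v{r}\'ik \cite{FK} in general. We recall the proof because we need the equality case.

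\begin{lemma}\label{lem:PS}
We have $\E(\Omega)\le\dfrac{\Lambda_n}{n(1+\beta)}$, and equality implies that $\Omega$ is a ball.
\end{lemma}

\begin{proof}
Let $\varphi(|x|)$ be the positive first eigenfunction of $B_1$ and let $u=\varphi(\rho)$. Then $|\nabla u|^2\le R^{-1}\varphi'(\rho)^2|\nabla\rho|$, and \eqref{gauge} gives $\lambda(\Omega)\le\Lambda_n/(nR)$.

If equality holds, then $|\nabla\rho|=1/R$ a.e., and $u$ is an eigenfunction, hence smooth. Now $\varphi(r)=\Phi(r^2)$ with $\Phi$ analytic and $\Phi'(0)\ne0$. So $\rho^2$ is smooth near the origin, and Lemma \ref{lem:ball} applies.
\end{proof}

\section{Proofs of the main results}\label{sec:main}

\subsection{A family of test functions}

Set
\[
\theta=\frac{\beta}{n-1}\in(0,1],\qquad a=1-\theta,\qquad L=R-a=n\theta,
\]
and, for $0<\kappa\le1$,
\[
q_\kappa(x)=\kappa\big(a-\delta(x/\kappa)\big).
\]
Each $q_\kappa$ is $1$-Lipschitz. Since $q_\kappa(x)+L\kappa=\max_{|\nu|=1}\big[x\cdot\nu-\kappa(h(\nu)-R)\big]$ and $h\ge R$, we have
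\begin{equation}\label{mono}
q_\kappa(x)\ge q_{\kappa'}(x)+L(\kappa'-\kappa)\qquad\text{for }0<\kappa\le\kappa'\le1.
\end{equation}
We shall use two choices of a function $s(\kappa)\ge0$, and we put $b(\kappa)=\kappa(a+s(\kappa))$:
\begin{equation}\label{choices}
\text{(A)}\quad s=0,\quad b=a\kappa;\qquad\qquad
\text{(B)}\quad s=\frac{R(1-\kappa)}{\kappa},\quad b=R-L\kappa.
\end{equation}
For $x\in\overline\Omega$ define
\begin{gather*}
w(x)=\frac{a^2-q_1^+(x)^2}{2}+L\int_0^1\big(b(\kappa)-q_\kappa^+(x)\big)^+d\kappa,\\
I(x)=\{\kappa\in(0,1):0<q_\kappa(x)<b(\kappa)\},\qquad G(x)=q_1^+(x)+L\,|I(x)|.
\end{gather*}

\begin{lemma}\label{lem:test}
In both cases $w\in H^1_0(\Omega)$, $|\nabla w|\le G$ a.e., and
\begin{equation}\label{energy}
\int_\Omega(2w-G^2)\,dm\ \ge\ \frac13-\theta^2+\frac23\theta^3+2n\theta^2\int_0^1\kappa^nb(\kappa)\,d\kappa+X-Y,
\end{equation}
where
\begin{align*}
X&=\int_0^a\Big[2(a-t)^2+\frac{4n\theta}{n+2}(a-t)\Big]\big(1-p(t)\big)\,dt\ \ge0,\\
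Y&=2L\int_0^1\kappa^{n+1}\int_0^{s(\kappa)}\big(a+2\tau-s(\kappa)\big)\big(p(-\tau)-1\big)\,d\tau\,d\kappa.
\end{align*}
In case {\rm(A)} we also have $Y=0$ and $G\le a\rho$ a.e.\ in $\Omega$.
\end{lemma}

\begin{proof}
If $x\notin\Omega$, then $q_1(x)\ge a$, and \eqref{mono} gives $q_\kappa(x)\ge R-L\kappa\ge b(\kappa)$. Thus $\{q_\kappa<b(\kappa)\}\subset\Omega$. As $q_1=a$ on $\partial\Omega$, the Lipschitz function $w$ vanishes there. The gradient of $(b(\kappa)-q_\kappa^+)^+$ has norm at most $1$ and vanishes a.e.\ outside $\{0<q_\kappa<b(\kappa)\}$. By Fubini's theorem, $|\nabla w|\le G$ a.e.

Fix $x\in\Omega$ and let $\psi(\kappa)=q_1^++L\,|I\cap(\kappa,1)|$. We claim that
\begin{equation}\label{claim}
\psi(\kappa)\le q_\kappa\qquad\text{whenever }q_\kappa\ge0.
\end{equation}
If $q_1>0$, this is \eqref{mono} with $\kappa'=1$. If $q_1\le0$, we may assume that $I\cap(\kappa,1)\neq\emptyset$, and we take $\kappa'=\sup I$. Then $q_{\kappa'}\ge0$ by continuity, so $q_\kappa\ge L(\kappa'-\kappa)\ge\psi(\kappa)$. The claim is proved.

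Since $\psi'=-L\chi_I$ a.e., \eqref{claim} yields
\begin{equation}\label{G2}
G^2=\psi(0)^2=\psi(1)^2+2L\int_I\psi\,d\kappa\le(q_1^+)^2+2L\int_Iq_\kappa\,d\kappa.
\end{equation}
In case (A), let $x\ne0$. The condition $q_\kappa<a\kappa$ means that $x/\kappa\in\Omega$, so $I\subset(\rho,1)$. Also $q_\rho=a\rho\ge0$. Hence $G=\psi(\rho)\le a\rho$ by \eqref{claim}.

We now integrate \eqref{G2} over $\Omega$. Since $\{q_\kappa<b(\kappa)\}=\kappa\Omega_{-s(\kappa)}$, the change of variables $x\mapsto\kappa x$ gives
\begin{align*}
\int_\Omega(2w-G^2)\,dm
&\ge\int_\Omega\big(a^2-2(q_1^+)^2\big)dm+2L\int_0^1\int_{\{q_\kappa<b(\kappa)\}}\big(b(\kappa)-2q_\kappa^+\big)\,dm\,d\kappa\\
&=\int_\Omega\big(a^2-2((a-\delta)^+)^2\big)dm+2L\int_0^1\kappa^{n+1}\int_{\Omega_{-s}}\big(a+s-2(a-\delta)^+\big)\,dm\,d\kappa,
\end{align*}
where $s=s(\kappa)$. By \eqref{coarea}, the first integral equals
\[
a^2-\frac23a^3+2\int_0^a(a-t)^2(1-p(t))\,dt,\qquad\text{with}\quad a^2-\frac23a^3=\frac13-\theta^2+\frac23\theta^3.
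\]
Since $\mu(-s)=1+\int_0^sp(-\tau)\,d\tau$, the integral over $\Omega_{-s}$ equals
\begin{align*}
&a+s-2\int_0^a(a-t)p(t)\,dt-\int_0^s(a+2\tau-s)p(-\tau)\,d\tau\\
&\qquad=\theta(a+s)+2\int_0^a(a-t)(1-p(t))\,dt-\int_0^s(a+2\tau-s)\big(p(-\tau)-1\big)\,d\tau.
\end{align*}
Multiplying by $2L\kappa^{n+1}$ and integrating in $\kappa$, we obtain \eqref{energy}.
\end{proof}

\subsection{The torsion functional}

\begin{proof}[Proof of Theorem \ref{thm:T}]
We take choice (A) in \eqref{choices} and use the test function
\[
v=w+\frac{R\theta}{2}(1-\rho^2).
\]
Since $G\le a\rho$ and $R|\nabla\rho|\le1$,
\begin{equation}\label{cross}
|\nabla v|^2\le\big(G+R\theta\rho|\nabla\rho|\big)^2\le G^2+R\theta(2a+\theta)\rho^2|\nabla\rho|.
\end{equation}
By \eqref{gauge}, $\int_\Omega(1-\rho^2)\,dm=\frac{2}{n+2}$ and $\int_\Omega\rho^2|\nabla\rho|\,dm=\frac1{n+2}$. Moreover $2\theta-\theta(2a+\theta)=\theta^2$. Therefore \eqref{norm} and Lemma \ref{lem:test} give
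\[
\F(\Omega)\ge\int_\Omega(2w-G^2)\,dm+\frac{R\theta^2}{n+2}
\ge\frac13-\theta^2+\frac23\theta^3+\frac{(2na+R)\theta^2}{n+2}.
\]
As $2na+R=2n+1-(n+1)\theta$, this reads
\[
\F(\Omega)-\frac13\ge\frac{n-1}{n+2}\,\theta^2\Big(1-\frac\theta3\Big).
\]
This is the first inequality in \eqref{newT}. The second follows from $\theta\le1$.

For a ball, $\F=\frac{n}{n+2}$ and $\beta=n-1$, so equality holds throughout. Conversely, suppose that the first and last terms of \eqref{newT} are equal. Then $\theta=1$, so $a=0$ and $w=G=0$. The function $v=\frac R2(1-\rho^2)$ is a maximizer in \eqref{norm}, so it solves $-\Delta v=1$ and is smooth. Equality in \eqref{cross} gives $|\nabla\rho|=1/R$ a.e. By Lemma \ref{lem:ball}, $\Omega$ is a ball.

The sharpness of the exponent is proved in Section \ref{sec:sharp}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:exact}]
Here $\theta\le1/5$. We take choice (B) and the test function $w$. We have
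\[
\int_0^1\kappa^n(R-L\kappa)\,d\kappa=\frac1{n+1}-\frac{2\theta}{(n+1)(n+2)}.
\]
Hence Lemma \ref{lem:test} gives $\F(\Omega)\ge\Theta(\theta)+X-Y$, where
\begin{equation}\label{Theta}
\Theta(\theta):=\frac13+\frac{n-1}{n+1}\,\theta^2+\frac{2(n-1)(n-2)}{3(n+1)(n+2)}\,\theta^3
\end{equation}
is the right-hand side of \eqref{exact}. We show that $X>Y$.

\smallskip
\emph{Estimate of $Y$.} For $1\le i\le n-1$ and $0\le j\le n+1$,
\begin{gather*}
\int_0^s(a+2\tau-s)\tau^i\,d\tau=\frac{as^{i+1}}{i+1}+\frac{i\,s^{i+2}}{(i+1)(i+2)}\ge0,\\
\int_0^1\kappa^{n+1}s(\kappa)^j\,d\kappa=R^j\,\frac{j!\,(n+1-j)!}{(n+2)!}.
\end{gather*}
By Lemma \ref{lem:par}(a) and the identity $a(n-i)+iR=n(a+i\theta)$,
\[
Y\le\frac{2LR}{(n+1)(n+2)}\sum_{i=1}^{n-1}(kR)^i(a+i\theta).
\]
Let $\xi=R/n$. Then $kR=\frac{n}{n-1}H\xi$ and $kR\le\xi$, so that
\[
Y\le2\theta HA_n,\qquad A_n=\frac{n^3\xi^2}{(n-1)(n+1)(n+2)}\sum_{i=0}^{n-2}\xi^i(1+i\theta).
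\]
From $\theta\le\frac15$ and $\xi\le\frac{n+4}{5n}$ we get $A_2\le0.24$, $A_3\le0.23$ and $A_4\le0.2$. For $n\ge5$ we have $\xi\le0.36$, and
\[
A_n\le\xi^2\Big(\frac1{1-\xi}+\frac{\xi}{5(1-\xi)^2}\Big)\le0.23.
\]
Thus $Y\le0.096\,H$ in every dimension.

\smallskip
\emph{Estimate of $X$.} By Lemma \ref{lem:par}(b) and $k\le1/n$, for $0\le t\le1$,
\[
1-p(t)\ge(n-1)kt-\binom{n-1}{2}k^2t^2\ge Ht\Big(1-\frac{n-2}{2n}\,t\Big)\ge0.
\]
For fixed $t$, the bracket in the definition of $X$ is nonincreasing in $\theta\in(0,1-t)$. We may therefore bound $X$ from below by using the values $\theta_0=\frac15$ and $a_0=\frac45$:
\[
\frac XH\ge\frac{a_0^4}{6}+\frac{\theta_0a_0^3}{3}+(n-2)\,a_0^3\left[\frac{\theta_0(2-a_0)}{6(n+2)}-\frac{a_0^2}{30n}\right].
\]
The first two terms add up to $0.1024$. The bracket equals $\frac1{25(n+2)}-\frac{8}{375n}$, which is positive for $n\ge3$. Hence $X\ge0.1024\,H>Y$, and $\F(\Omega)>\Theta(\theta)$.
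\end{proof}

\subsection{The eigenvalue functional}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Set $g=4\E(\Omega)/\pi^2$.

\smallskip
\emph{Step 1: P\'olya's test function on an outer parallel set.} Let $s\ge0$ and $M=\mu(-s)$. Since $B_R\subset\Omega$, we have $\Omega_{-s}\subset(1+s/R)\Omega$, and so
\[
\lambda(\Omega)\le(1+s/R)^2\lambda(\Omega_{-s}).
\]
We test $\lambda(\Omega_{-s})$ with $\cos\big(\frac{\pi}{2M}\mu(\delta(x))\big)$. We use \eqref{coarea}, the variable $z=\mu(t)/M$, and the bound $p\le1-H+HMz$ of Lemma \ref{lem:par}(c). This gives
\[
\frac{4}{\pi^2}\lambda(\Omega_{-s})\le\int_0^1(1-\cos\pi z)\Big(\frac{1-H}{M}+Hz\Big)^2dz.
\]
The probability density $1-\cos\pi z$ on $(0,1)$ has mean and variance
\[
\bar z=\frac12+\frac2{\pi^2}=0.70264\ldots<\frac{26}{37},\qquad
\sigma^2=\frac1{12}-\frac4{\pi^4}<0.0423.
\]
Therefore
\begin{equation}\label{outer}
g\le\Big(1+\frac sR\Big)^2\left[\Big(\frac{1-H}{M}+H\bar z\Big)^2+\sigma^2H^2\right].
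\end{equation}

\emph{Step 2: proof of \eqref{dimfree}.} Let $y=\min\{\beta,3/7\}$. We have to show that
\begin{equation}\label{gfree}
g\le1-\tfrac5{12}\,y.
\end{equation}
If $H\ge\frac79y$, take $s=0$, so that $M=1$. Then \eqref{outer} gives $g\le1-0.594H+0.131H^2$. This expression decreases in $H\in[0,1]$, whence
\[
g\le1-0.462\,y+0.08\,y^2\le1-0.42\,y.
\]

If $H<\frac79y$, then $H<\frac13$, and we take $s=\frac12$. Lemma \ref{lem:par}(a) gives $M\ge\frac32+\frac H8$, so
\[
\frac{1-H}{M}+H\bar z\le\frac23-H\Big(\frac{26}{3(12+H)}-\bar z\Big)\le\frac23.
\]
Since $R\ge1+y$ and $H^2\le\frac7{27}y$, \eqref{outer} gives
\[
g\le\Big(\frac23+\frac1{3(1+y)}\Big)^2+\frac7{12}\sigma^2y.
\]
The square is a convex function of $y$, equal to $1$ at $y=0$ and to $0.81$ at $y=3/7$. It is thus at most $1-0.443\,y$. The last term is at most $0.025\,y$. So $g\le1-0.418\,y$, and \eqref{gfree} holds in both cases.

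\smallskip
\emph{Step 3: proof of \eqref{newE}.} Put
\[
\gamma_n=\frac{4\Lambda_n}{\pi^2n^2},\qquad c_n=\frac{1-\gamma_n}{n-1},\qquad \tau_n=\frac{n\gamma_n-1}{n-1}.
\]
The number $\gamma_n$ is the value of $g$ on balls, so $c_n>0$ by Step 2. Inequality \eqref{newE} reads $g\le1-c_n\beta$, and it is an equality for balls. We claim that
\begin{equation}\label{num}
c_n<\frac5{12},\qquad\tau_n<\frac5{28}.
\end{equation}
For $n=2$ we have $\Lambda_2=5.7831\ldots$, so $c_2=0.4140\ldots$ and $\tau_2=0.1719\ldots$ For $n=3$ we have $\Lambda_3=\pi^2$, so $c_3=\frac5{18}$ and $\tau_3=\frac16$. For $n\ge4$, clearly $c_n<\frac13$. The test function $(1-|x|^2)^{3/2}$ gives $\Lambda_n\le\frac38n(n+6)$. Hence $n\gamma_n\le0.152(n+6)$ and $\tau_n\le0.152+\frac{0.064}{n-1}<0.174$. This proves \eqref{num}.

If $c_n\beta<\tau_n$, then \eqref{num} gives $c_n\beta<\min\{\frac5{12}\beta,\frac5{28}\}=\frac5{12}y$. By \eqref{gfree}, $g<1-c_n\beta$.

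If $c_n\beta\ge\tau_n$, we use the identity
\[
(1+\beta)(1-c_n\beta)-n\gamma_n=(n-1-\beta)(c_n\beta-\tau_n),
\]
whose right-hand side is nonnegative. By Lemma \ref{lem:PS},
\[
g\le\frac{n\gamma_n}{1+\beta}\le1-c_n\beta,
\]
and equality forces $\Omega$ to be a ball.

The exponent is sharp because of the upper bound in \eqref{oldE}, since $\beta$ takes arbitrarily small values.
\end{proof}

\section{The Makai and Hersch functionals}\label{sec:other}

\begin{proof}[Proof of the inequality in Proposition \ref{prop:M}]
We use two known facts. First, $T(\Omega)\le\int_\Omega\delta^2\,dx$; see \cite{Ma} and \cite[Theorem 1.1]{PZ}. Second, there is $r\in[0,1]$ such that
\[
|\Omega|=P(\Omega)R\int_0^1(1-rt)^{n-1}dt,\qquad
\int_\Omega\delta^2\,dx\le P(\Omega)R^3\int_0^1t^2(1-rt)^{n-1}dt;
\]
see \cite[Section 3]{AGS2} or \cite[Section 2.3]{PP}. With $c=\frac{n+4}{3(n+1)(n+2)}$, they give
\begin{equation}\label{mak}
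\frac13+c-\frac{T(\Omega)}{R^2|\Omega|}\ge(1+\beta)\int_0^1\Big(\frac13+c-t^2\Big)(1-rt)^{n-1}dt.
\end{equation}
Writing $1-rt=(1-r)+r(1-t)$, we see that $(1-rt)^{n-1}$ is a convex combination of the functions $(1-t)^i$, $0\le i\le n-1$. For these values of $i$,
\[
\int_0^1\Big(\frac13+c-t^2\Big)(1-t)^i\,dt-c=\frac{i}{i+1}\left[\frac{i+5}{3(i+2)(i+3)}-c\right]\ge0,
\]
because the bracket decreases in $i$ and vanishes at $i=n-1$. The integral in \eqref{mak} is thus at least $c$, which proves the inequality.
\end{proof}

The next proof compares $\Omega$ with an inscribed cylinder. A similar device is used in \cite{BFNT}.

\begin{proof}[Proof of the inequality in Proposition \ref{prop:H}]
Since $\lambda(\Omega)R^2\le\Lambda_n$, we may assume $\beta\le\frac12$. Below, $c$ and $C$ are positive constants depending only on $n$.

Let $t=1-\beta$, so that $R-t=2\beta$. Then $\beta=1-t\le\mu(t)\le2\beta\,p(t)$, and therefore $p(t)\ge\frac12$. By the monotonicity of $W_2$ and Lemma \ref{lem:par}(d),
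\[
W_2(\Omega_t)\le W_2(\Omega)=\frac knP(\Omega)\le C\beta P(\Omega_t).
\]
By John's theorem, $\Omega_t$ contains a box with sides $l_1\ge\dots\ge l_n$ and is contained in a box with sides $Cl_1,\dots,Cl_n$. Hence $P(\Omega_t)\le Cl_1\cdots l_{n-1}$ and $W_2(\Omega_t)\ge c\,l_1\cdots l_{n-2}$, where the last product is $1$ if $n=2$. It follows that $l_{n-1}\ge c/\beta$. Thus $\Omega_t$ contains an $(n-1)$-dimensional disc $D$ of radius $c/\beta$.

By convexity, for $0<\kappa<1$,
\[
\Omega\supset\kappa(D+B_t)+(1-\kappa)B_R=\kappa D+B_{R-2\kappa\beta}.
\]
The last set contains a right cylinder of radius $c\kappa/\beta$ and height $2(R-2\kappa\beta)$. Consequently
\[
\lambda(\Omega)\le\frac{\pi^2}{4(R-2\kappa\beta)^2}+C\frac{\beta^2}{\kappa^2},
\]
and the choice $\kappa=\beta^{1/3}$ gives the inequality. The expansion of $\E$ follows from $\E=\lambda R^2/(1+\beta)^2$ and \textbf{(iv)}.
\end{proof}

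\section{Sharpness}\label{sec:sharp}

We write points of $\R^n$ as $(x',x_n)\in\R^{n-1}\times\R$, and $\omega$ for the measure of the unit ball of $\R^{n-1}$.

\begin{prop}\label{prop:sharp}
The infimum in \eqref{exact} does not exceed the right-hand side. The exponents in Theorem \ref{thm:T} and Proposition \ref{prop:H} are sharp, and so is the constant in Proposition \ref{prop:M}.
\end{prop}

\begin{proof}
For $0<\theta\le1$ and $\varepsilon>0$, consider the convex sets
\[
C_{\theta,\varepsilon}=\{|x'|<1,\ |x_n|<\varepsilon\ell(x')\},\qquad \ell(x')=1+\theta\big(n-1-n|x'|\big).
\]
On the unit ball of $\R^{n-1}$, the function $n-1-n|x'|$ has mean $0$. Its square has mean $\frac{n-1}{n+1}$, and its cube has mean $\frac{2(n-1)(n-2)}{(n+1)(n+2)}$. With $\Theta$ as in \eqref{Theta}, it follows that
\[
\int_{|x'|<1}\ell\,dx'=\omega,\qquad \frac13\int_{|x'|<1}\ell^3\,dx'=\omega\,\Theta(\theta).
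\]
As $\varepsilon\to0$ we have, uniformly in $\theta$,
\[
|C_{\theta,\varepsilon}|=2\omega\varepsilon,\qquad P(C_{\theta,\varepsilon})=2\omega+O(\varepsilon),\qquad R_{C_{\theta,\varepsilon}}=\varepsilon\big(1+(n-1)\theta\big)+O(\varepsilon^3).
\]
Thus $\beta(C_{\theta,\varepsilon})=(n-1)\theta+O(\varepsilon)$. Dropping the derivatives in $x'$ from the definition of $T$ and maximizing on each vertical segment, we get
\begin{equation}\label{slice}
T(C_{\theta,\varepsilon})\le\frac23\varepsilon^3\int_{|x'|<1}\ell^3\,dx'=2\omega\varepsilon^3\Theta(\theta).
\end{equation}
Hence $\F(C_{\theta,\varepsilon})\le\Theta(\theta)+O(\varepsilon)$.

Fix $\beta_0\in(0,n-1)$. By the intermediate value theorem, for small $\varepsilon$ there is $\theta_\varepsilon$ with $\beta(C_{\theta_\varepsilon,\varepsilon})=\beta_0$, and $\theta_\varepsilon\to\beta_0/(n-1)$. So the infimum of $\F$ at $\beta=\beta_0$ is at most $\Theta(\beta_0/(n-1))$. This completes the proof of Theorem \ref{thm:exact}. Letting $\beta_0\to0$, we see that no exponent smaller than $2$ is possible in Theorem \ref{thm:T}.

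For $\theta=1$, the function $\frac12(\varepsilon^2\ell^2-x_n^2)$ vanishes on $\partial C_{1,\varepsilon}$. Using it as a test function shows that \eqref{slice} is an equality up to $O(\varepsilon^5)$. Since $\Theta(1)=\frac{2n^2}{(n+1)(n+2)}$, along the double cones $C_{1,\varepsilon}$ we have
\[
\beta\to n-1,\qquad \frac13-\frac{T}{R^2|C_{1,\varepsilon}|}\to\frac13-\frac{2}{(n+1)(n+2)}=\frac{(n-1)(n+4)}{3(n+1)(n+2)}.
\]
Thus the constant in Proposition \ref{prop:M} is optimal.

Finally, let $D_\varepsilon=\{|x'|<1/\varepsilon,\ |x_n|<1-\varepsilon^2|x'|\}$. Its measure and its perimeter both equal $2\omega\varepsilon^{1-n}(1+O(\varepsilon))$, and its inradius is $(1+\varepsilon^4)^{-1/2}$. So $\beta(D_\varepsilon)=O(\varepsilon)$. For $u\in H^1_0(D_\varepsilon)$, the Poincar\'e inequality on vertical segments and a rescaling in $x'$ give
\[
\int|\nabla u|^2dx\ge\int\Big(|\nabla_{x'}u|^2+\frac{\pi^2}{4}\big(1+2\varepsilon^2|x'|\big)u^2\Big)dx\ge\Big(\frac{\pi^2}{4}+e_1\varepsilon^{4/3}\Big)\int u^2dx.
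\]
Here $e_1>0$ is the first eigenvalue of $-\Delta+\frac{\pi^2}{2}|x'|$ in $\R^{n-1}$. Therefore $\lambda(D_\varepsilon)R_{D_\varepsilon}^2-\frac{\pi^2}{4}\ge c\,\beta(D_\varepsilon)^{4/3}$ for some $c>0$ and all small $\varepsilon$.
\end{proof}

\begin{remark}\label{rem:web}
The best lower bound for $\F$ given by functions of $\delta$ alone is $\int_0^R\mu^2/p\,dt$. For the normalized sets $C_{\theta,\varepsilon}$, as $\varepsilon\to0$, the function $p$ tends to $1$ on $(0,a)$ and to $((R-t)/L)^{n-1}$ on $(a,R)$. The bound then tends to $\frac13+\frac{2(n-1)}{3(n+2)}\theta^3$. The cubic exponent in \eqref{oldT} is thus the limit of P\'olya's method.
\end{remark}

\section{Conclusion and open problems}\label{sec:open}

The lower bounds for the deficits in \textbf{(i)}, \textbf{(ii)} and \textbf{(iii)} in terms of $\beta$ are now known with the sharp exponent and the best constant, in every dimension. We leave two questions open.
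\begin{itemize}
\item The infimum of $\F$ at fixed $\beta$ is given by Theorem \ref{thm:exact} for $\beta\le\frac{n-1}{5}$. By Theorem \ref{thm:T}, it equals $\frac n{n+2}$ for $\beta=n-1$. We do not know its exact value in between. Formula \eqref{exact} cannot hold on the whole range, since $\Theta(1)>\frac n{n+2}$.
\item It would be interesting to know whether the exponents $3$ and $4$ in the Robin estimates of \cite{BMS} can be lowered in the same way.
\end{itemize}

\end{document}
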